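# The limit laws of maxima of stationary stable processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all limit laws of $a_n^{-1}\max_{k\le n}X_k$, where $X$ is an arbitrary stationary symmetric $\alpha$-stable process and $a_n\to\infty$. They are the laws of certain exchangeable random convex functions of the points of a Poisson process, and each is attained by a mixing process. The growth of $a_n$ sharply bounds the number of Poisson points that can cooperate. It follows that the thresholds $\beta=\frac12,\frac23,\frac34,\dots$, found by Samorodnitsky and Wang in a Markov chain model, apply to all such processes. The threshold values themselves are treated with the Besicovitch–Federer projection theorem.

## 1. Introduction and results

For a stationary process $(X_k)_{k\in\mathbb Z}$, put $M_n=\max_{1\le k\le n}X_k$ and $M_n(G)=\max_{k\in nG}X_k$. Which laws arise as limits of $M_n/a_n$ when $X$ is symmetric $\alpha$-stable (S$\alpha$S)?

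Such a process is the symmetric sum of the points $\xi\in\mathbb R^{\mathbb Z}$ of a Poisson process. We call these points *jumps*. Their intensity $\nu$ is symmetric and shift-invariant, and
$$\nu(\lambda A)=\lambda^{-\alpha}\nu(A)\quad(\lambda>0),\qquad \rho:=\nu(|x_0|>1)<\infty. \tag{1}$$
Put $b_n^\alpha=\nu(\max_{1\le k\le n}|x_k|>1)$.

### Previous results

The main general theorem is due to Samorodnitsky [S, Theorem 4.1], who works with $\max|X_k|$. The limit is Fréchet if $b_n$ grows polynomially and, asymptotically, no two jumps are large at the same time. This holds, for example, if $b_n^\alpha/\sqrt n\to\infty$. Of the remaining cases he writes [S, Remark 4.4] that "a complete limit theory in such cases is unavailable at the moment". He predicts that the limits depend on the number of jumps contributing to the maximum.

Later work concerns specific models. For the model driven by a renewal process of index $\beta$, the sequence $b_n^\alpha$ is regularly varying of index $1-\beta$. Functional Fréchet limits for $\beta<1/2$ were obtained in [OS, LS]. Samorodnitsky and Wang [SW] treated all $\beta\in(0,1)$. They found that up to
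$$\ell_\beta=\max\{\ell\in\mathbb N:\ \ell(1-\beta)<1\}$$
jumps cooperate, so that the limit is not Fréchet for $\beta>1/2$. Related renewal models have been analysed for random fields [CS], multiple integrals [BW] and lighter tails [C]. To my knowledge, the possible limits for general stationary stable processes have not been determined.

### All limit laws

Let $\Gamma_j$ be the arrival times of a unit Poisson process and let $\varepsilon_j$ be independent fair signs. Put $U_j=\varepsilon_j\Gamma_j^{-1/\alpha}$. Let $c_{00}$ be the space of finitely supported real sequences, with basis $(e_j)$. We write $u1_S$ for $u$ with the coordinates outside $S$ set to zero, and $U^\delta=(U_j1_{\{|U_j|>\delta\}})_j$.

**Definition.** An *interaction* is a random function $\Phi:c_{00}\to[0,\infty)$ with the following properties.

* **(I1)** $\Phi$ is convex, and $|\Phi(u)-\Phi(u')|\le C\|u-u'\|_1$ for a deterministic $C$.
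* **(I2)** $\Phi(u1_S)\le\Phi(u)$ for all $S$, and $\Phi(\lambda u)\le\lambda\Phi(u)$ for all $\lambda\ge1$.
* **(I3)** The law of $\Phi$ is invariant under finite permutations of the coordinates. Its restrictions to disjoint finite sets of coordinates are independent.

Taking $U$ independent of $\Phi$, set
$$Z_\Phi=\sup_{S\text{ finite}}\Phi(U1_S)=\lim_{\delta\downarrow0}\Phi(U^\delta).$$
By (I3), $\Phi(0)$ is deterministic. If $\Phi(0)=0$, then $\Phi$ is positively homogeneous. We say that $\Phi$ has *rank at most $d$* if $\Phi(0)=0$ and $\Phi(u)=\max_{|S|\le d}\Phi(u1_S)$ for all $u$.

**Theorem 1.** *Let $0<\alpha<2$. For a real random variable $Z$, the following are equivalent.*

*(a) $M_n/a_n\Rightarrow Z$ along a subsequence, for some stationary S$\alpha$S process and some $a_n\to\infty$.*

*(b) $Z\overset d=Z_\Phi$ for an interaction $\Phi$, with $\Phi(0)=0$ if $\alpha<1$.*

*(c) $M_n/a_n\Rightarrow Z$ along the full sequence, for some mixing stationary S$\alpha$S process and some $a_n\to\infty$.*

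The interaction $\max_ju_j^+$ gives a Fréchet law. Other examples are the $\ell^p$ norms with $p\ge1$ and $p>\alpha$. Another is the largest weight $\sum_{j\in S}u_j^+$ of a clique $S$ with at most $d$ vertices in an Erdős–Rényi graph on $\mathbb N$. For $\alpha\ge1$, the interaction $\max(1,\max_ju_j)$ gives a limit law with an atom.

Let $J_n=\sup_\xi\max_{1\le k\le n}\xi_k$ be the largest value of a single jump.

**Corollary 2.** *In the situation of Theorem 1(a), suppose that $Z$ is not constant. Then $P(Z>x)\sim cx^{-\alpha}$ for some $c>0$. Moreover, $Z$ has a Fréchet law $\exp(-c'x^{-\alpha'})$ if and only if $M_n/J_n\to1$ in probability along the subsequence.*

### Universal phase transitions

The remaining results hold for all $\alpha>0$. Let $\nu$ be symmetric and shift-invariant and satisfy (1). A *power-law process* is a stationary process of the form
$$X_k=\sum_\xi \xi_k1_{\{|\xi_k|>1\}}+\zeta_k,\qquad \sup_kEe^{|\zeta_k|}<\infty,$$
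where the jumps $\xi$ form a Poisson process of intensity $\nu$. An infinitely divisible law whose Lévy measure has bounded support has exponential moments. So this class contains every stationary S$\alpha$S process and the processes of [SW, Theorem 5.1].

**Theorem 3.** *Let $\alpha>0$, $d\ge1$, and $a_n\ge n^\theta$ for some $\theta>0$ and all large $n$.*

*(a) Let $X$ be a power-law process. If $n/a_n^{\alpha(d+1)}\to0$ and $M_n/a_n\Rightarrow Z$ along a subsequence, then $Z\overset d=Z_\Phi$ with $\Phi$ of rank at most $d$.*

*(b) Suppose $\limsup n/a_n^{\alpha d}=\infty$, and let $\Phi$ have rank at most $d$. Then $M_n/a_n\Rightarrow Z_\Phi$ along a subsequence for some power-law process, which is S$\alpha$S if $\alpha<2$.*

*(c) The set of laws of $Z_\Phi$, for $\Phi$ of rank at most $d$, is strictly increasing in $d$.*

Thus, if $a_n^\alpha=n^{1-\beta+o(1)}$ and $1/(1-\beta)$ is not an integer, the subsequential limit laws are exactly those of rank at most $\ell_\beta$.

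At $1-\beta=1/d$ we have $\ell_\beta=d-1$. Yet rank $d$ can occur along subsequences: take $a_n^\alpha=n^{1/d}/\log n$ in (b). Functional convergence excludes this, whatever the slowly varying factor.

**Theorem 4.** *Let $X$ be a power-law process, and let $a_n^\alpha$ be regularly varying of index $1-\beta\in(0,1)$. Suppose that $M_n(G)/a_n$ converges in law for every finite union $G$ of bounded open intervals. Then, for every $\delta>0$,*
$$P\big(\text{for some }k\in[1,n],\text{ more than }\ell_\beta\text{ jumps have }|\xi_k|>\delta a_n\big)\to0. \tag{2}$$
*The limit of $M_n/a_n$ is $Z_\Phi$ with $\Phi$ of rank at most $\ell_\beta$. In particular, it is Fréchet or zero whenever $\beta\le1/2$.*

Finally, the limit in [SW] belongs to an infinite-dimensional family of functional limits. As in [SW], let $\widetilde R_j$ be independent $\beta$-stable regenerative sets, with independent shifts having distribution function $x^{1-\beta}$ on $[0,1]$. Take them independent of $(U,\Phi)$ and put
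$$\eta_{\Phi,\beta}(G)=\sup\Big\{\Phi(U1_S):\ S\text{ finite},\ G\cap\bigcap_{j\in S}\widetilde R_j\ne\emptyset\Big\}.$$

**Theorem 5.** *Let $\alpha>0$, $0<\beta<1$, and let $\Phi$ have finite rank. There is a mixing infinitely divisible power-law process, S$\alpha$S if $\alpha<2$, such that $M_n(\cdot)/a_n\Rightarrow\eta_{\Phi,\beta}$ as random sup-measures on $[0,1]$. Here $a_n^\alpha$ is regularly varying of index $1-\beta$.*

The limit in [SW] is the case where $\Phi(u)$ is $2^{1/\alpha}$ times the sum of the $\ell_\beta$ largest $u_j^+$.

**Borrowed ideas.** Series truncation and the first-moment bound on simultaneous jumps come from [S]. Thinning jumps by renewal sets is the mechanism of [S, SW]. The use of exchangeable limit objects follows graph limit theory; see [A].

Throughout, "whp" means with probability tending to one.

## 2. Preliminaries

Let $T\subset\mathbb Z$ be finite. Polar decomposition of $\nu$ gives the LePage representation [ST]: the nonzero restrictions of the jumps to $T$ can be listed as $a_nU_jV_j$. Here the $V_j\in\mathbb R^T$ are i.i.d. and independent of $U$, and
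$$\max_{k\in T}|V_j(k)|^\alpha=a_n^{-\alpha}\,\nu\big(\max_T|x_k|>1\big),\qquad E|V_j(k)|^\alpha=\rho a_n^{-\alpha}. \tag{3}$$
Write $V(k)=(V_j(k))_j$. Unless stated otherwise, $T=\{1,\dots,n\}$.

**Lemma 6.** *Let $X$ be a power-law process and $H\ge2$. The following holds with probability $1-O(1/n)$, uniformly in $H$. For every finite set $\mathcal J$ of jumps containing all those with $\max_T|\xi_k|>H$,*
$$\max_{k\in T}\Big|X_k-\sum_{\xi\in\mathcal J}\xi_k\Big|\le|\mathcal J|+c_\alpha H\frac{\log n}{\log H}.$$

*Proof.* The difference at time $k$ is at most $|\mathcal J|+|\zeta_k|+B_k$, where $B_k=\sum_\xi|\xi_k|1_{\{1<|\xi_k|\le H\}}$. Put $s=\min(\alpha,1)/2$ and $\lambda=s(\log H)/H\le1$. For $1<y\le H$, convexity gives $e^{\lambda y}-1\le(y/H)H^s\le y^s$. Hence
$$\log Ee^{\lambda B_k}\le\rho\int_1^\infty \alpha y^{s-\alpha-1}\,dy\le2\rho.$$
So each of $B_k$ and $|\zeta_k|$ exceeds $2\lambda^{-1}\log n$ with probability $O(n^{-2})$. Sum over $k$. ∎

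**Lemma 7.** *Suppose that $X$ is S$\alpha$S, or that $X$ is a power-law process and $a_n\ge n^\theta$. If $M_n/a_n$ is tight along a subsequence, then $b_n=O(a_n)$ along it.*

*Proof.* We follow [S]. Condition on $(\Gamma_j,V_j)_j$ and choose $k$ maximizing $|V_1(k)|$. With conditional probability at least $1/4$, the first jump equals $b_n|U_1|$ at time $k$ and the others have nonnegative sum there. This proves the stable case. In the other case, apply the same argument to $X_k-\zeta_k$ and use $\max_T|\zeta_k|=O_P(\log n)$. ∎

## 3. Every limit has the form $Z_\Phi$

We prove (a)⇒(b) in Theorem 1. Work along the given subsequence and put $Y_n=M_n/a_n$. By Lemma 7, $|V_j(k)|\le C$.

The small jumps need not be negligible, so we average over them. Let
$$D_{n,\delta}(k)=\sum_{j:\,|U_j|\le\delta}U_jV_j(k),$$
and let $Q_{n,\delta}$ be the law of this symmetric, square-integrable vector. For $\delta\in\{0,1,\frac12,\frac13,\dots\}$, define
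$$\Phi_{n,\delta}(u)=\int\max_{k\in T}\big(\langle u,V(k)\rangle+y_k\big)\,Q_{n,\delta}(dy).$$
By Jensen's inequality, $\Phi_{n,\delta}$ is nondecreasing in $\delta$. Also
$$\Phi_{n,0}\le\Phi_{n,\delta}\le\Phi_{n,0}+\Phi_{n,\delta}(0). \tag{4}$$

**Step 1: concentration.** The Poisson Poincaré inequality [LP, Theorem 18.7] bounds the variance of a Poisson functional by the expected squared effect of adding one point, integrated against the intensity. Adding a point $(z,V)$ changes a maximum by at most $C|z|$. Moreover, $D_{n,\delta'}$ is independent of the points with $|U_j|>\delta'$. So for $0<\delta'\le\delta$,
$$E\Big|\max_k\big(\langle U^\delta,V(k)\rangle+D_{n,\delta'}(k)\big)-\Phi_{n,\delta'}(U^\delta)\Big|^2\le\sigma_{\delta'}^2:=\frac{C^2\alpha}{2-\alpha}(\delta')^{2-\alpha}. \tag{5}$$
When $\delta'=\delta$, the maximum in (5) is $Y_n$. Take $\delta=\delta'=1$. Since $Y_n$ is tight and $|\Phi_{n,1}(U^1)-\Phi_{n,1}(0)|\le C\|U^1\|_1$, the constants $\Phi_{n,1}(0)$ are bounded.

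**Step 2: compactness.** Let $k^*$ be the first time at which $M_n$ is attained. By Arzelà–Ascoli, along a further subsequence,
$$\big(Y_n,\ U,\ V(k^*),\ (\Phi_{n,\delta})_\delta\big)\Rightarrow\big(Y,\ U,\ v,\ (\Phi_\delta)_\delta\big).$$
Here functions converge locally uniformly on each $\mathbb R^m$, and sequences converge coordinatewise. In the limit, $Y\overset d=Z$, and $U$ is independent of $(\Phi_\delta)_\delta$.

Each $\Phi_\delta$ is an interaction. Properties (I1) and (I3) pass to the limit, jointly in $\delta$. The function
$$s\mapsto\int\max_k(\langle u,V(k)\rangle+sy_k)\,Q_{n,\delta}(dy)$$
is convex and even, hence nondecreasing for $s\ge0$. This gives $\Phi_\delta(\lambda u)\le\lambda\Phi_\delta(u)$ for $\lambda\ge1$.

If $u_j=0$, the time maximizing $\langle u,V(k)\rangle+y_k$ is independent of $V_j$. Therefore, by (3),
$$E\big(\Phi_{n,\delta}(u)-\Phi_{n,\delta}(u+se_j)\big)^+\le|s|\max_kE|V_j(k)|\to0.$$
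This gives the rest of (I2), and also $\Phi_\delta\ge\Phi_\delta(0)\ge0$.

The decreasing limit $\Phi=\lim_{\delta\downarrow0}\Phi_\delta$ is thus an interaction, and $\Phi\ge\Phi_0$. If $\alpha<1$, then $\Phi_{n,\delta}(0)\le C\int_0^\delta\alpha z^{-\alpha}dz$, so $\Phi(0)=0$.

**Step 3: $Y=Z_\Phi$.** By (5), $\Phi_\delta(U^\delta)\to Y$ in probability as $\delta\downarrow0$. Hence $Z_\Phi\le Y<\infty$.

We have $\langle u,V(k^*)\rangle\le\Phi_{n,0}(u)$ for all $u$. So $\langle u,v\rangle\le\Phi(u)$ for all $u$. Taking $u=U1_S$ gives
$$\sum_j(U_jv_j)^+\le Z_\Phi<\infty. \tag{6}$$
Next, evaluating at $k^*$,
$$Y_n\le\max_k\big(\langle U^\delta,V(k)\rangle+D_{n,\delta'}(k)\big)+\sum_{\delta'<|U_j|\le\delta}U_jV_j(k^*).$$
By (5) and Fatou's lemma,
$$E\Big(Y-\Phi_{\delta'}(U^\delta)-\sum_{\delta'<|U_j|\le\delta}U_jv_j\Big)^+\le\sigma_{\delta'}.$$
Letting $\delta'\downarrow0$ gives $Y\le\Phi(U^\delta)+\sum_{|U_j|\le\delta}(U_jv_j)^+$. Now let $\delta\downarrow0$ and use (6) to obtain $Y\le Z_\Phi$. ∎

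**Proof of Corollary 2.** Jointly with the convergence above, $J_n/a_n\Rightarrow J=\sup_j\Phi_0(U_je_j)$, and $J\le Y$. By Poisson marking, $P(J\le x)=\exp(-cx^{-\alpha})$ with $c=E\Phi_0(\varepsilon_1e_1)^\alpha$.

If $c=0$, then $\Phi_0=0$ by subadditivity. By (4), $\Phi$ is then bounded and convex, hence constant. So $c>0$.

By (4) and (5), $Y-J$ is at most $C\sum_{j\ge2}|U_j|1_{\{|U_j|>1\}}$ plus a square-integrable variable. It therefore has a finite moment of some order greater than $\alpha$, and $P(Y>x)\sim cx^{-\alpha}$.

If $Y$ is Fréchet, its tail forces $Y\overset d=J$, and hence $Y=J$ a.s. Every subsequence has a further subsequence to which this applies, so $M_n/J_n\to1$ in probability. Conversely, $M_n/J_n\to1$ gives $Y=J$. ∎

## 4. Polynomial normalizations

**Proposition 8.** *Let $X$ be a power-law process, with $a_n\ge n^\theta$ and $b_n=O(a_n)$ along a subsequence. Let $T$ be $\{1,\dots,n\}$, or $nG\cap\mathbb Z$ for a fixed nonempty bounded open set $G$. Along a further subsequence,*
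$$a_n^{-1}\max_TX_k\Rightarrow Z_\Phi,\qquad \nu\big(\max_Tx_k>a_n\big)\to\lim_{x\to\infty}x^\alpha P(Z_\Phi>x),$$
*where $\Phi$ has finite rank. The rank is at most $d$ if, for every $\delta>0$,*
$$P\big(\exists k\in T:\ |V_j(k)|>\delta\text{ for all }j\le d+1\big)\to0. \tag{7}$$
*Condition (7) holds if $n/a_n^{\alpha(d+1)}\to0$.*

*Proof.* The $V_j$ are uniformly bounded, by (3) and shift-invariance. Step 2 above, with $\delta=0$, works for every $\alpha>0$. It gives a subsequential limit $\Phi$ of $\Phi_{n,0}$, which is an interaction with $\Phi(0)=0$.

By Lemma 6, for fixed $\delta>0$,
$$\big|a_n^{-1}\max_TX_k-\Phi_{n,0}(U^\delta)\big|\le C'\delta\quad\text{whp},$$
with $C'$ independent of $\delta$. Letting $n\to\infty$ and then $\delta\downarrow0$ gives the first convergence.

By (3), the probability in (7) is at most $|T|(\rho\delta^{-\alpha}a_n^{-\alpha})^{d+1}$. This proves the last assertion, and shows that (7) holds for some $d$. Under (7), whp,
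$$\Phi_{n,0}(u)\le\max_{|S|\le d}\Phi_{n,0}(u1_S)+\delta\|u\|_1\qquad(u\in\mathbb R^m).$$
Hence $\Phi$ has rank at most $d$.

Finally,
$$\nu\big(\max_Tx_k>a_n\big)=E\big(\Phi_{n,0}(\varepsilon_1e_1)^+\big)^\alpha\to c:=E\Phi(\varepsilon_1e_1)^\alpha.$$
The positive values among the $\Phi(U_je_j)$ form a Poisson process with tail intensity $cx^{-\alpha}$. Write them as $c^{1/\alpha}\widetilde\Gamma_j^{-1/\alpha}$, with $\widetilde\Gamma\overset d=\Gamma$. By (I2) and subadditivity,
$$c^{1/\alpha}\widetilde\Gamma_1^{-1/\alpha}\le Z_\Phi\le c^{1/\alpha}\sum_{j\le d}\widetilde\Gamma_j^{-1/\alpha}. \tag{8}$$
Since $P(\widetilde\Gamma_2^{-1/\alpha}>x)=O(x^{-2\alpha})$, we get $x^\alpha P(Z_\Phi>x)\to c$. ∎

Lemma 7 and Proposition 8 prove **Theorem 3(a)**.

For **Theorem 3(c)**, note that (8) holds for every interaction of rank at most $d$. The variable $\sum_{j\le d+1}\Gamma_j^{-1/\alpha}$ comes from the interaction $\max_{|S|\le d+1}\|u1_S\|_1$ and has tail constant $1$. By (8), it cannot have the law of $Z_\Phi$ with $\Phi$ of rank at most $d$. ∎

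## 5. The critical exponents

Let $\mathcal F$ be the space of nonempty closed subsets of $\mathbb R$, with the Fell topology. It is locally compact, and $\{F:F\cap K\ne\emptyset\}$ is compact for compact $K$.

For stable regenerative sets, the next statement is proved using the Markov property [SW, Lemma 3.1]. We need only invariance.

**Lemma 9.** *Let $d\ge2$, and let $\mu$ be a Radon measure on $\mathcal F$. Suppose its image under $F\mapsto\lambda F+s$ is $\lambda^{-1/d}\mu$, for all $\lambda>0$ and $s\in\mathbb R$. Then $F_1\cap\dots\cap F_d=\emptyset$ for $\mu^{\otimes d}$-almost every $(F_1,\dots,F_d)$.*

*Proof.* The sets meeting a closed interval $I$ have measure $c|I|^{1/d}$. By Fubini's theorem, almost every $F$ is Lebesgue-null.

Let $N_r(F)$ count the intervals $[i/r,(i+1)/r]$, $0\le i<r$, that meet $F$. Then $\int N_r\,d\mu=cr^{1-1/d}$. The compact set $E=\prod_j(F_j\cap[0,1])$ is covered by $\prod_jN_r(F_j)$ cubes of side $1/r$, and
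$$\int r^{1-d}\prod_jN_r(F_j)\,d\mu^{\otimes d}=c^d.$$
By Fatou's lemma, $\mathcal H^{d-1}(E)<\infty$ almost everywhere.

The projections of $E$ on the coordinate hyperplanes are null. Every $C^1$ hypersurface is locally a Lipschitz graph over one of these hyperplanes. Hence $E$ is purely $(d-1)$-unrectifiable.

The Besicovitch–Federer theorem [M, Theorem 18.1] states that a purely $(d-1)$-unrectifiable set of finite $\mathcal H^{d-1}$-measure has null projection on almost every hyperplane. By translation invariance, the same argument applies in every integer unit cube.

So for almost every $(F_j)$ and Lebesgue-almost every $(\lambda,s)\in(0,\infty)^d\times\mathbb R^d$, the line $s+\mathbb R\lambda$ misses $\prod_jF_j$. That is,
$$\bigcap_{j\le d}\lambda_j^{-1}(F_j-s_j)=\emptyset.$$
By Fubini's theorem, this holds $\mu^{\otimes d}$-almost everywhere for at least one fixed $(\lambda,s)$. Each map $F\mapsto\lambda_j^{-1}(F-s_j)$ sends $\mu$ to a positive multiple of $\mu$, and the lemma follows. ∎

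**Proof of Theorem 4.** Put $d=\ell_\beta+1$. If $d(1-\beta)>1$, the probability in (2) is at most $n(\rho\delta^{-\alpha}a_n^{-\alpha})^d\to0$. So assume $1-\beta=1/d$.

Let $\mu_n$ be the image of $\nu$ under $x\mapsto\{k/n:x_k>a_n\}$, restricted to $\mathcal F$. By Lemma 7, $b_n=O(a_n)$, so $(\mu_n)$ is vaguely relatively compact.

Let $G$ be a finite union of bounded open intervals. By Proposition 8, every limit point of $\mu_n(F\cap G\ne\emptyset)$ equals the tail constant $c(G)$ of the limit law of $M_n(G)/a_n$. Any vague limit point $\mu$ therefore satisfies
$$\mu(F\cap G\ne\emptyset)\le c(G)\le\mu(F\cap\overline G\ne\emptyset).$$
Thus $\mu(F\cap K\ne\emptyset)=\inf_{G\supset K}c(G)$ for compact $K$. These values determine $\mu$, so $\mu_n\to\mu$ along the full sequence.

Each $\mu_n$ is invariant under translations by $\mathbb Z/n$, so $\mu$ is translation invariant. By (1), the image of $\mu_n$ under $F\mapsto(n/m)F$ is $(a_m/a_n)^\alpha\mu_m$. Taking $m=\lfloor n/\lambda\rfloor$ shows that $\mu$ satisfies the hypothesis of Lemma 9.

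Now count $d$-tuples of distinct jumps, using symmetry and (1). The probability in (2) is at most
$$(2\delta^{-\alpha})^d\,\mu_n^{\otimes d}\big(F_1\cap\dots\cap F_d\cap[0,1]\ne\emptyset\big).$$
This event is compact in $\mathcal F^d$ and is $\mu^{\otimes d}$-null by Lemma 9. So the bound tends to zero, which proves (2).

The event $\{|U_d|>1\}$ has positive probability and is independent of the $V_j$. Hence (2) implies (7) for rank $\ell_\beta$. Proposition 8 completes the proof. ∎

## 6. Encoding an interaction by stationary paths

For the converse results we must prescribe which jumps can be large together. The difficulty is that $\nu$ is shift-invariant, so the jumps are placed independently in time. We first replace $\Phi$ by a deterministic list of allowed patterns. We then enforce that list with circle rotations.

In this section, either $\alpha<2$ and $\Phi$ is as in Theorem 1(b), or $\alpha>0$ and $\Phi$ has finite rank.

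For integers $t\ge2$, put
$$W_t=\{i\in\mathbb N:\sqrt t<i\le t\},\qquad\delta_t=1/\log t.$$
Let $\iota_1,\iota_2,\dots$ be independent uniform *labels* in $W_t$, independent of $U$. Set
$$u^{t,\delta}=\sum_{j:\,|U_j|>\delta}U_je_{\iota_j}.$$
For $\delta\ge\delta_t$, the labels in this sum are distinct whp as $t\to\infty$.

**Lemma 10.** *There are nondecreasing integers $d(t)\ge2$ with $d(t)\to\infty$ and $d(t)=O(\log\log t)$, and a deterministic set $\mathcal V\subset c_{00}$, with the following properties. Write $h(u)=\max_{v\in\mathcal V}\langle u,v\rangle$.*

*(i) The entries of vectors in $\mathcal V$ are bounded by a constant $C\ge1$. If $v\in\mathcal V$, then $v1_S\in\mathcal V$ for all $S$. Each coordinate is nonzero in only finitely many $v\in\mathcal V$.*

*(ii) $h(u^{t,\delta_t})\Rightarrow Z_\Phi$. Restricting this maximum to vectors with at most $2d(t)$ nonzero entries changes it by $o_P(1)$.*

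*(iii) If $\Phi$ has finite rank, then for each $m$ the random function $z\mapsto h(\sum_{j\le m}z_je_{\iota_j})$ converges in law to $\Phi|_{\mathbb R^m}$.*

*Proof.* **Approximation by finite rank.** Put
$$\|u\|_{(d)}=\frac{\max_{|S|\le d}\|u1_S\|_1}{\sum_{j\le d}j^{-1/\alpha}},\qquad \Psi(s,u)=s\Phi(u/s)\quad(s>0).$$
The function $\Psi$ is jointly sublinear. By (I2), it is nondecreasing in $s$. Hence $|\Psi(s,u)-\Phi(u)|\le|s-1|\Phi(0)$. Define
$$\Phi^{(d)}(u)=\max_{|S|\le d}\Psi\big(\|u\|_{(d)},u1_S\big),\qquad\Phi^{(d)}(0)=0.$$
This function is sublinear and satisfies (I2). It is at most $C\|u\|_1$, with $C$ independent of $d$. Its rank is at most $2d$: keep a maximizing $S$ and the $d$ coordinates of largest modulus.

If $\Phi(0)>0$, then $\alpha\ge1$. In that case $\sum j^{-1/\alpha}$ diverges, and $\Gamma_j/j\to1$ gives $\|U\|_{(d)}\to1$ a.s. In all cases, therefore, $Z_{\Phi^{(d)}}\to Z_\Phi$ a.s.

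**Fixing one realization.** Let $F$ be a bounded continuous functional on $C(\mathbb R^m)$. Average $F$ over the restrictions of $\Phi$ to ordered $m$-tuples of distinct labels in $W_t$. By (I3), the average has mean $EF(\Phi|_{\mathbb R^m})$ and variance $O(1/t)$. It converges a.s. along perfect squares $t$. It changes by $o(1)$ between consecutive squares, so it converges a.s.

Using a countable convergence-determining family of functionals, fix a realization $\varphi$ of $\Phi$ such that $z\mapsto\varphi(\sum_{j\le m}z_je_{\iota_j})$ converges in law to $\Phi|_{\mathbb R^m}$ for every $m$.

When the labels are distinct, deleting the terms $j>m$ changes $\varphi^{(d)}(u^{t,\delta_t})$ by at most $2dC|U_{m+1}|$. Hence $\varphi^{(d)}(u^{t,\delta_t})\Rightarrow Z_{\Phi^{(d)}}$, jointly in $d$.

Put $t_2=2$. For $d\ge3$, choose $t_d\ge t_{d-1}^2$ so that, for $t\ge t_d$, the law of $(\varphi^{(d-1)},\varphi^{(d)},\varphi^{(d+1)})(u^{t,\delta_t})$ is within Prokhorov distance $1/d$ of its limit. Set $d(t)=d$ for $t_d\le t<t_{d+1}$.

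**The set $\mathcal V$.** Let
$$K_t=\{v\in\mathbb R^{W_t}:\langle u,v\rangle\le\varphi^{(d(t))}(u)\text{ for all }u\in\mathbb R^{W_t}\}.$$
This compact convex subset of $[-C,C]^{W_t}$ has support function $\varphi^{(d(t))}$. By (I2), it is closed under setting coordinates to zero. Choose a finite subset $\mathcal V_t$ with the same closure property that is $1/t$-dense in $\ell^1$. Put $\mathcal V=\bigcup_t\mathcal V_t$. Each label lies in finitely many windows $W_t$, so (i) holds.

If $W_s\cap W_t\ne\emptyset$, then $\sqrt t<s<t^2$, so $|d(s)-d(t)|\le1$. For $u$ supported in $W_t$, this gives
$$\varphi^{(d(t))}(u)-\|u\|_\infty/t\le h(u)\le\max_{|d-d(t)|\le1}\varphi^{(d)}(u).$$
The lower bound is achieved by a vector with at most $2d(t)$ nonzero entries. This proves (ii). If $\Phi$ has finite rank, then $\varphi^{(d)}=\varphi$ for large $d$, which proves (iii). ∎

**Lemma 11.** *Given numbers $q_i\in(0,1)$, there are shift-invariant probability laws $P_i$ on $[-C,C]^{\mathbb Z}$ such that independent paths $x^i\sim P_i$ satisfy the following.*

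*(i) $P(x^i_0\ne0)\le q_i$.*

*(ii) With probability at least $1-1/t$, the vector $(x^i_k)_{i\in W_t}$ belongs to $\mathcal V$ for every $k\in\mathbb Z$.*

*(iii) There is an integer $L_t$, not depending on $(q_i)_{i>t}$, with this property. For every $v\in\mathcal V$ supported in $W_t$, every block of $L_t$ consecutive integers contains a $k$ with $x^i_k=v_i$ for all $i\in\operatorname{supp}v$.*

*Proof.* Let $Y_i$ be the finite set of nonzero values of $v_i$, $v\in\mathcal V$. Call a vector $f$ *forbidden* if it is supported in some $W_t$, has $f_i\in Y_i\cup\{0\}$ for all $i$, and is not in $\mathcal V$.

Each window supports finitely many forbidden vectors, and each label lies in finitely many windows. So we can choose $q_f\in(0,1)$, without reference to the $q_i$, such that
$$\sum_{f\text{ forbidden},\ \operatorname{supp}f\subset W_t}|\operatorname{supp}f|\,q_f\le1/t\qquad\text{for all }t.$$

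Choose real frequencies $\theta_i$ for each label, and $\theta_{f,i}$ for each forbidden $f$ and $i\in\operatorname{supp}f$, subject to
$$\sum_{i\in\operatorname{supp}f}\theta_{f,i}=0. \tag{9}$$
Choose them so that, after any one $\theta_{f,i}$ is removed for each $f$, the remaining frequencies and $1$ are linearly independent over $\mathbb Q$.

For each $i$, choose disjoint nonempty open arcs $A_{i,y}\subset\mathbb R/\mathbb Z$, $y\in Y_i$, of total length at most $q_i$. Take independent uniform phases $\omega_i$ and $\omega_{f,i}$. Put $x^i_k=y$ if, modulo $1$,
$$k\theta_i+\omega_i\in A_{i,y}\quad\text{and}\quad k\theta_{f,i}+\omega_{f,i}\in(0,q_f)\ \text{ for all forbidden }f\text{ with }f_i=y.$$
Put $x^i_k=0$ if there is no such $y$. These paths are stationary and satisfy (i).

Suppose that a forbidden $f$ occurs at some time $k$. Summing its conditions and using (9) gives $\sum_i\omega_{f,i}\in(0,|\operatorname{supp}f|q_f)$ modulo $1$. This condition does not involve $k$, and its probability is at most $|\operatorname{supp}f|q_f$. This proves (ii).

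Now let $v\in\mathcal V$. The conditions for $x^i_k=v_i$ on $\operatorname{supp}v$ involve finitely many frequencies. They never involve all the frequencies of one forbidden $f$, since then $f=v1_{\operatorname{supp}f}\in\mathcal V$. By Kronecker's theorem, these frequencies define a minimal rotation of a torus. Such a rotation visits every translate of a fixed nonempty open box with uniformly bounded gaps. Only finitely many $v\in\mathcal V$ are supported in $W_t$, so (iii) follows. ∎

## 7. Construction of the processes

In each construction we specify $\nu$. For $\alpha<2$, let $X$ be the S$\alpha$S process with Lévy measure $\nu$. For $\alpha\ge2$, let $X$ be the power-law process with $\zeta=0$. Write $m_\alpha(dz)=\frac\alpha2|z|^{-1-\alpha}dz$.

### 7.1 The common construction for Theorems 1 and 5

Consider a recurrent renewal process whose probability $r_k$ of a renewal at time $k$ tends to zero. Let $\kappa$ be its shift-invariant $\sigma$-finite measure on sets $R\subset\mathbb Z$. Thus $\kappa(0\in R)=1$, and on $\{0\in R\}$ the set $R$ is a two-sided renewal set. Put $w_n=\kappa(R\cap[1,n]\ne\emptyset)$.

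Set $n_1=1$. Given $n_{t-1}$, put $q_t=2^{-t}/n_{t-1}$, which determines $L_t$ in Lemma 11. Then choose $n_t\ge2n_{t-1}$ large, as specified below. The choice will always ensure $w_{n_t}\ge t$.

Let $\nu$ be the image of
$$m_\alpha\otimes\Big(\sum_{i\ge2}P_i\Big)\otimes\kappa\qquad\text{under}\qquad(z,x,R)\mapsto z\,x1_R.$$
It is symmetric and shift-invariant, and satisfies (1) with $\rho\le C^\alpha\sum q_i$. Moreover,
$$\nu(|x_0|>\delta,\ |x_k|>\delta)\le(C/\delta)^\alpha r_k\sum_iq_i\to0.$$
So the jumps in $\{\max_{|k|\le m}|x_k|>\delta\}$ are asymptotically independent of those in distant shifts of this set. These sets exhaust the nonzero paths. Hence the Poisson process is mixing, and so is $X$.

For $n_t\le n<n_{t+1}$, put
$$a_n^\alpha=|W_t|\,w_n.$$
List the Poisson points with label in $W_t$ and $R\cap[1,n]\ne\emptyset$ as $(a_nU_j,\iota_j,x^{(j)},R_j)$. The labels are uniform on $W_t$, and $x^{(j)}\sim P_{\iota_j}$. The $R_j$ are independent of everything else and satisfy $P(k\in R_j)=1/w_n$ for $1\le k\le n$.

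For $\delta\in[\delta_t,1]$, write $u=u^{t,\delta}$ and
$$\Sigma_k=\sum_{j:\,|U_j|>\delta}U_jx^{(j)}_k1_{\{k\in R_j\}}.$$
We use three facts as $n\to\infty$.

**(F1)** *Whp, $\max_{1\le k\le n}|X_k/a_n-\Sigma_k|\le C'\delta\,\dfrac{\log n}{\log w_n}+o(1)$.*

Consider the points with label outside $W_t$ that have $|z|>\delta a_n$ and do not vanish on $[1,n]$. Their expected number is at most
$$\delta^{-\alpha}\Big(\frac{\sqrt t+1}{|W_t|}+a_n^{-\alpha}\sum_{i\ge t+2}nq_i\Big)\to0.$$
Now apply Lemma 6 with $H=C\delta a_n$. For large $t$ we have $H^\alpha\ge w_n$, and the number of terms in $\Sigma_k$ is $o_P(a_n)$.

**(F2)** *Whp, $\Sigma_k\le h(u1_{B(k)})$ for all $k$, where $B(k)=\{\iota_j:|U_j|>\delta,\ k\in R_j\}$.*

This follows from the distinctness of the labels and Lemma 11(ii).

**(F3)** *Let $v\in\mathcal V$ be a function of $(U,\iota)$ with $\operatorname{supp}v\subset\operatorname{supp}u$, and let $I\subset[1,n]$ be a deterministic interval. The following holds whp: if the sets $R_j$ with $|U_j|>\delta$ and $\iota_j\in\operatorname{supp}v$ share $L_t$ consecutive integers in $I$, then $\max_I\Sigma_k\ge\langle u,v\rangle$.*

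By Lemma 11(iii), these points contribute exactly $\langle u,v\rangle$ at some $k\in I$. This $k$ can be chosen without looking at the other sets $R_j$. The probability that another term of $\Sigma_k$ is nonzero is then at most $\delta^{-\alpha}/w_n\to0$.

### 7.2 Proof of Theorem 1, (b)⇒(c)

We need renewal sets sparse enough for (F1) and dense enough for (F3). Put $\gamma_1=1/4$ and $\gamma_t=d(t)^{-2}$ for $t\ge2$. Define
$$r_k=\exp\Big(-\sum_{i=1}^kg_i/i\Big),\qquad g_i=\gamma_t\ \text{ for }n_t\le i<n_{t+1}.$$
We have $r_0=1$, and the ratios $r_k/r_{k-1}\le1$ are nondecreasing. By Kaluza's theorem [K], such a sequence is a renewal sequence. It is recurrent because $\sum r_k=\infty$.

The sequence $(r_k)$ depends on $(n_t)$. This is not circular, because the lower bounds required of $n_t$ below depend only on earlier choices.

Decomposing at the first point of $R$ in $[1,n]$ gives
$$w_nr_n\le1,\qquad n\le w_n\sum_{k<n}r_k. \tag{10}$$
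Let $n_t\le n<n_{t+1}$. Then $r_k\le k^{-\gamma_t}$ for $1\le k\le n$, so $w_n\ge n^{\gamma_t}/3$. Require $n_t^{\gamma_t}\ge9t^2$. It follows that $r_n\to0$ and $w_n\ge tn^{\gamma_t/2}$.

Take $\delta=\delta_t$. The error in (F1) is then $O(d(t)^2/\log t)+o(1)$, which tends to zero. With (F2), this gives
$$M_n/a_n\le h(u)+o_P(1).$$

For the lower bound, put $m=2d(t)$, $L=L_t$ and $p=r_1^{m(L-1)}$, where $r_1=e^{-1/4}$. Let $N$ count the blocks of $L$ consecutive integers in $[1,n]$ contained in $R_1\cap\dots\cap R_m$. Then
$$EN=(n-L+1)\,p\,w_n^{-m},\qquad E(N\mid N\ge1)\le L+p\sum_{k=0}^nr_k^m.$$
The second bound uses the renewal property at the end of the first such block.

For $n_{t-1}\le k\le n$ we have $r_k/r_n\le(n/k)^{\gamma_{t-1}}$. Also $s_t:=m\gamma_{t-1}\to0$. Once $s_t\le1/2$, these bounds and (10) give
$$P(N\ge1)\ge\frac{(n-L+1)\,r_n^m}{L/p+n_{t-1}+nr_n^m/(1-s_t)},\qquad nr_n^m\ge e^{-mn_{t-1}}\sqrt n.$$
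So we can choose $n_t$, in terms of $t$, $m$, $L$ and $n_{t-1}$ only, such that $P(N\ge1)\ge1-s_t-1/t$.

By Lemma 10(ii), there is $v\in\mathcal V$, depending only on $(U,\iota)$ and supported on at most $m$ coordinates of $u$, with $\langle u,v\rangle=h(u)-o_P(1)$. The corresponding sets $R_j$ share a block of length $L_t$ whp. By (F3) and (F1),
$$M_n/a_n=h(u)+o_P(1)\Rightarrow Z_\Phi.$$
Since (c)⇒(a) is trivial, Theorem 1 is proved. ∎

### 7.3 Proof of Theorem 5

Use inter-renewal times $\tau$ with $P(\tau>k)=(k+1)^{-\beta}$. This law satisfies the assumptions of [SW]. The sequence $w_n$ is regularly varying of index $1-\beta$, and $r_k\sim ck^{\beta-1}$ [SW, Appendix A]. Since $n_{t+1}\ge2n_t$, the factor $|W_t|$ varies slowly in $n$. So $a_n^\alpha$ is also regularly varying of index $1-\beta$.

By [SW, Theorem 5.4], for each $m$, jointly over $S\subset\{1,\dots,m\}$,
$$\frac1n\bigcap_{j\in S}R_j\cap[0,1]\ \Rightarrow\ \bigcap_{j\in S}\widetilde R_j\cap[0,1]. \tag{11}$$
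The limit is empty if $|S|>\ell_\beta$. For $S\ne\emptyset$, it a.s. misses any given point.

For $1\le|S|\le\ell_\beta$, the simultaneous renewals form a recurrent renewal process, because $\sum_kr_k^{|S|}=\infty$. Its steps equal $1$ with positive probability. So there is $L'_t$ such that, with probability at least $1-1/t$, a block of $L_t$ simultaneous renewals occurs within time $L'_t$ of a given one. Choose $n_t$ with $w_{n_t}\ge t(L'_t+1)$.

Let $G\subset[0,1]$ be an open interval. The first point of $\bigcap_SR_j$ in $nG$ lies within $L'_t$ of the right endpoint with probability at most $1/t$. Hence, whp, if this intersection meets $nG$, it contains a block of length $L_t$ there.

Fix $\delta\in(0,1]$. By (F2), and by (F3) applied to a maximizing vector for each $S$, whp
$$\max_{k\in nG}\Sigma_k=\max\Big\{h\Big(\sum_{j\in S}U_je_{\iota_j}\Big):\ S\subset\{j:|U_j|>\delta\},\ nG\cap\bigcap_{j\in S}R_j\ne\emptyset\Big\}.$$
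The labels, the sets $R_j$ and $U$ are independent. By Lemma 10(iii) and (11), the right side converges in law to the supremum defining $\eta_{\Phi,\beta}(G)$, restricted to $S\subset\{j:|U_j|>\delta\}$. The convergence is joint over finitely many $G$.

These restricted suprema increase to $\eta_{\Phi,\beta}(G)$ as $\delta\downarrow0$. The error in (F1) is $O(\delta)+o(1)$, because $w_n$ grows polynomially. We obtain joint convergence over open intervals, which gives convergence of random sup-measures [OTV, Theorem 3.2]. ∎

### 7.4 Proof of Theorem 3(b)

Apply Lemma 11 with all $q_i=1/2$. Set $n_1=1$, and choose $n_t>n_{t-1}$ recursively so that
$$a_{n_t}^\alpha\ge t\sum_{s<t}a_{n_s}^\alpha,\qquad \lfloor n_t/L_t\rfloor\,p_t^d\ge t,\qquad\text{where }p_t=\frac{2^{-t}}{n_{t-1}a_{n_t}^\alpha}<1.$$
This is possible because $a_n\to\infty$ and $\limsup n/a_n^{\alpha d}=\infty$.

Let $\kappa_t$ be the law of a random set containing each integer independently with probability $p_t$. Let $\nu=\sum_{t\ge2}\nu_t$, where $\nu_t$ is the image of
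$$m_\alpha\otimes\Big(\frac{a_{n_t}^\alpha}{|W_t|}\sum_{i\in W_t}P_i\Big)\otimes\kappa_t$$
under $(z,x,R)\mapsto zx1_R$. Then $\rho\le C^\alpha\sum_ta_{n_t}^\alpha p_t<\infty$.

Take $n=n_t$ and fix $\delta>0$. List the points of $\nu_t$ as $(a_nU_j,\iota_j,x^{(j)},R_j)$, and define $u$ and $\Sigma_k$ as before. Among the points of the other $\nu_s$, the expected number that have $|z|>\delta a_n$ and do not vanish on $[1,n]$ is at most
$$(\delta a_n)^{-\alpha}\Big(\sum_{s<t}a_{n_s}^\alpha+n\sum_{s>t}a_{n_s}^\alpha p_s\Big)\to0.$$
By Lemma 6, $|M_n/a_n-\max_{k\le n}\Sigma_k|\le C'\delta$ whp. As in (F2), $\max_k\Sigma_k\le h(u)$ whp.

By Lemma 10(iii), $h(u)\Rightarrow\Phi(U^\delta)$. Since $\Phi$ has rank at most $d$, the same lemma gives $v\in\mathcal V$, supported on at most $d$ coordinates of $u$, with $\langle u,v\rangle=h(u)-o_P(1)$.

The corresponding paths display $v$ at no fewer than $\lfloor n/L_t\rfloor$ times in $[1,n]$. With probability at least $1-e^{-t}$, one of these times belongs to all the corresponding sets $R_j$. The other terms vanish at the first such time whp, because $p_t\to0$.

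Hence $\max_{k\le n}\Sigma_k\Rightarrow\Phi(U^\delta)$. Letting $\delta\downarrow0$ finishes the proof. ∎

## 8. Scope

Theorem 1 also holds for $\max_{k\le n}|X_k|$, with the extra requirement $\Phi(-u)=\Phi(u)$. In Section 3, maximize over both signs. In Lemma 10, choose $\mathcal V=-\mathcal V$, so that (F2) also bounds $|\Sigma_k|$.

As in [S, SW], the normalization has no centering term. Theorem 3(b) concerns subsequences, and Theorem 5 is not claimed to list every limiting sup-measure for a given $\beta$.
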